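# Integral points of non-split Cartan modular curves over CM fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all integral points of the modular curve $X_{ns}^+(11)$ that are defined over a CM field, of any degree, but not over its real subfield. There are four. Consequently the curve has exactly eleven integral points over all imaginary quadratic fields together, two of which have no complex multiplication. For every prime level $p\ge 11$ we show that the analogous set of non-real points is finite.

## 1. Introduction.

Write $X_{ns}^+(p)$ for the modular curve attached to the normalizer of a non-split Cartan subgroup of prime level $p$. An algebraic point on it is *integral* if its $j$-invariant is an algebraic integer. As in Halberstadt [8] and Schoof–Tzanakis [12], we identify $X_{ns}^+(11)$ with the elliptic curve
$$E:\quad Y^2+11Y=X^3+11X^2+33X.$$
The cusps are then the five points with $XY=11$. Schoof and Tzanakis proved that $E(\mathbf Q)$ contains exactly seven integral points, and that all seven have complex multiplication.

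We let the ground field range over all *CM fields*, that is, totally imaginary quadratic extensions $L$ of totally real number fields $L^+$. Every abelian number field lies in such a field. Put $\delta=\sqrt{-11}$ and
$$P_1=\Big(\frac{-11+\delta}{2},\,0\Big),\qquad P_2=\Big(\frac{-22-\delta}{9},\,\frac{-11(23-\delta)}{54}\Big).$$
A bar denotes complex conjugation.

**Theorem 1.1.** *Let $L$ be any CM field. An integral point of $X_{ns}^+(11)$ over $L$ is either defined over $L^+$ or equal to one of $P_1,\bar P_1,P_2,\bar P_2$. These four points are integral, with*
$$j(P_1)=3\cdot 11^3\cdot\frac{11-67\delta}{2},\qquad j(P_2)=0.$$

The $j$-invariant of a curve with complex multiplication has a real conjugate, and $j(P_1)$ has none. Combining Theorem 1.1 with [12] therefore gives the following.

**Theorem 1.2.** *Exactly eleven integral points of $X_{ns}^+(11)$ are defined over an imaginary quadratic field: the seven rational ones and $P_1,\bar P_1,P_2,\bar P_2$. Those without complex multiplication are $P_1$ and $\bar P_1$.*

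At higher level we obtain finiteness.

**Theorem 1.3.** *Let $p\ge 11$ be prime. Only finitely many integral points of $X_{ns}^+(p)$ are defined over some CM field but not over its real subfield. For $p=7$ there are infinitely many.*

We do not determine these finite sets for $p\ge13$, and the method gives no information about totally real points.

Most work since [12] varies the level and keeps the ground field $\mathbf Q$. Bajolet and Sha [2] bound the integral points for every $p\ge7$. Bajolet, Bilu and Matschke [1] treat $11\le p\le 97$ by computer, although Furio [6] points out a gap in their argument. For some levels, including $13$ and $23$, all rational points are known [3, 9]. Over number fields, Sha's bounds [14] depend on the field, and the subspace theorem gives ineffective finiteness for quadratic integral points [5]. The conditional and announced results on Serre's uniformity question described in [15] require $p$ to be large in terms of the degree. In Theorems 1.1 and 1.3 neither the degree nor the discriminant is bounded, and no linear forms in logarithms are used.

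We start from the fact that in a CM field a unit divided by its complex conjugate is a root of unity. Its use in Diophantine equations is classical; see Győry [7]. In section 2 we apply it to modular units. In section 3 we show, by reduction at the primes above $11$, that only eleventh roots of unity occur at level $11$. A short calculation modulo $23$ then proves Theorem 1.1 in section 4. Section 5 contains the proof of Theorem 1.3.

## 2. Modular units.

Let $p\ge11$, $d=(p-1)/2$ and $\zeta_p=e^{2\pi i/p}$. Fix a non-square $\varepsilon\in\mathbf F_p$ and put $\Phi(x_1,x_2)=x_2^2-\varepsilon x_1^2$. Over $\mathbf C$, the curve $X_{ns}^+(p)$ belongs to the group $\Gamma$ of matrices $\gamma\in \mathrm{SL}_2(\mathbf Z)$ that transform $\Phi$ into $\pm\Phi$. It has $d$ cusps, all of width $p$. They form one Galois orbit and are defined over $F=\mathbf Q(\zeta_p+\zeta_p^{-1})$; see [13, Appendix].

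The cusps correspond to the $\Gamma$-orbits of non-zero column vectors $v\in\mathbf F_p^2$. These orbits are classified by the value, up to sign, of the quadratic form dual to $\Phi$. Scalar multiplication therefore divides the cusps into $e$ orbits of equal size, where $e=1$ if $p\equiv3\pmod 4$ and $e=2$ otherwise. We call these orbits *blocks*. Let $V$ be the $\mathbf Q$-vector space of cuspidal divisors of degree zero on each block.

For non-zero $x\in\mathbf F_p^2$, let $G_x$ be the $12p$-th power of the Siegel function of index $x/p$. We use the following facts from [10, Ch. 2, §§1–3]. One has $G_{-x}=G_x$ and $G_x\circ\gamma=G_{x\gamma}$. With $t=e^{2\pi i\tau/p}$ and $0\le x_1<p$, the function $G_x$ is a root of unity times
$$t^{6p^2B_2(x_1/p)}\prod_{n\ge0}(1-\zeta_p^{x_2}t^{np+x_1})^{12p}\prod_{n\ge1}(1-\zeta_p^{-x_2}t^{np-x_1})^{12p}.\tag{1}$$
Modulo constants, the only multiplicative relation among the $G_x$, with $x$ taken up to sign, is that their product is trivial. Finally, a modular function without poles in the upper half plane is integral over $\mathbf Z[j]$ if its expansions at all cusps have algebraic integer coefficients.

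For $a\in\mathbf F_p^*/\{\pm1\}$ put
$$U_a=\prod_{\Phi(x)=\pm a}G_x .$$
These are functions on $X_{ns}^+(p)$. Let $\Lambda$ be the group generated by all quotients $U_{ab^2}/U_a$.

**Lemma 2.1.** *(a) The group $\Lambda$ is free of rank $d-e$ and contains no constant other than $1$. Its divisors span $V$.*

*(b) If $u\in\Lambda$ and $P$ is integral, then $u(P)$ is an algebraic unit.*

**Proof.** The first assertion follows from the description of the relations among the $G_x$. By (1), the order of $U_{ab^2}$ at the cusp $v$ equals the order of $U_a$ at $bv$. So the divisors of $\Lambda$ lie in $V$, which has dimension $d-e$. This gives (a).

At the cusp $v$, the leading coefficient of $U_a$ contains one factor of the form $(1-\zeta_p^y)^{12p}$ for each $x$ with $xv=0$ and $\Phi(x)=\pm a$. The number of these factors is the same for $a$ and $ab^2$. Hence every expansion of $u$ is a unit times a power of $t$ times a series in $1+t\mathbf Z[\zeta_p][[t]]$. Both $u$ and $1/u$ are therefore integral over $\mathbf Z[j]$. ∎

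Call two *distinct* integral points $P,Q$ *associated* if $u(P)/u(Q)$ is a root of unity for every $u\in\Lambda$.

**Lemma 2.2.** *If $P$ is an integral point over a CM field $L$ and is not defined over $L^+$, then $P$ and $\bar P$ are associated.*

**Proof.** The divisor of $u\in\Lambda$ is defined over the totally real field $F$, so some constant multiple $u'$ of $u$ is defined over $F$. Thus $u(P)/u(\bar P)=u'(P)/\overline{u'(P)}$. As $LF$ is a CM field, all conjugates of this number have absolute value $1$. It is an algebraic integer by Lemma 2.1, hence a root of unity by Kronecker's theorem. ∎

It therefore suffices to study associated pairs.

## 3. Reduction at 11.

In this section and the next, $p=11$. By [12, Lemma 3.1] the cusps lie in a subgroup of $E$ of order $11$. Being a Galois orbit of size five, they form an orbit of the subgroup $\langle-2\rangle$ of $\mathbf F_{11}^*$. We number them $c_i=(-2)^ic_0$, with $i\in\mathbf Z/5\mathbf Z$.

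Let $\ell_i$ be the linear form defining the tangent at $c_i$, scaled so that $Y$ has coefficient $1$. It cuts out the divisor $2(c_i)+(c_{i+1})$. By Lemma 2.1, a power of $\ell_i/\ell_0$ is a constant times an element of $\Lambda$. Moreover $\ell_i/\ell_0$ equals $1$ at the point at infinity $O$, which is integral [12]. So $\ell_i/\ell_0$ takes unit values at all integral points.

Fix an associated pair $(P,Q)$. The numbers
$$\xi_i=\frac{\ell_i(P)\,\ell_0(Q)}{\ell_0(P)\,\ell_i(Q)}$$
are roots of unity, and $\xi_0=1$. We call $\xi=(\xi_i)$ the *vector* of the pair.

Choose a prime of $\overline{\mathbf Q}$ above $11$, with valuation ring $\mathcal O$, absolute value $|\cdot|$ and valuation $v$ normalized by $v(11)=1$. Write $c_0=(X_0,11/X_0)$. Then $X_0$ is a root of $X^5+11X^4+33X^3-121X-121$, so $v(X_0)=2/5$. Hence $\pi=11/X_0^2$ is a uniformizer at the unique prime of $F$ above $11$.

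Put $x=X/\pi^2$ and $y=Y/\pi^3$, and pass to homogeneous coordinates $(x:y:w)$. The equation of $E$ becomes
$$y^2w\equiv x^3\pmod\pi .$$
The smooth locus of this cubic is the additive group, with coordinate $x/y$, and $c_0$ has coordinate $1$. Let $a\in\mathcal O$ be the fifth root of unity congruent to $-2$, and put $a_i=a^i$. Then $c_i$ reduces to the point with coordinate $a_i$. A constant multiple $\lambda_i$ of $\ell_i$ therefore satisfies
$$\lambda_i\equiv 2a_i^3y-3a_i^2x+w\pmod\pi.\tag{2}$$

Any three of these forms are independent modulo $\pi$, by a Vandermonde determinant. Thus, in primitive coordinates, all $\lambda_i(P)$ and $\lambda_i(Q)$ are units. Furthermore, $P$ and $Q$ have the same reduction exactly when every $\xi_i$ reduces to $1$.

The first lemma uses the mean square of the conjugates of a cyclotomic integer, as in Cassels [4].

**Lemma 3.1.** *The order of every $\xi_i$ is a power of $11$.*

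**Proof.** Suppose not. Then $P$ and $Q$ have different reductions at every prime above $11$. The reduced cubic is parametrized by $(zs^2:s^3:z^3)$, and on it
$$\lambda_i=(z-a_is)^2(z-a_{i+1}s).$$
In the residue field we thus have $\xi_i=\kappa\chi_i^2\chi_{i+1}$, where $\kappa$ is independent of $i$ and $a_i\mapsto\chi_i$ is an invertible Möbius transformation.

Let $\psi_i$ be the prime-to-$11$ part of the root of unity $\xi_i^5\xi_{i+1}^{-3}\xi_{i+2}\xi_{i+3}^{-1}$. It reduces to $\kappa^2\chi_i^{11}/(\chi_0\cdots\chi_4)$. Since $a_i^{11}=a_i$, this is again an invertible Möbius function of $a_i$. In particular the $\psi_i$ are distinct. Put
$$\beta_i=(\psi_i-\psi_{i+1})(\psi_{i+2}-\psi_{i+3})+2(\psi_i-\psi_{i+2})(\psi_{i+1}-\psi_{i+3}).$$
The vanishing of this expression says that $\psi_i,\dots,\psi_{i+3}$ have the same cross-ratio as $1,-2,4,-8$. So $\beta_i$ vanishes modulo every prime above $11$. As $11$ is unramified in $\mathbf Q(\psi_0,\dots,\psi_4)$, it divides $\beta_i$.

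Let $\|\alpha\|$ denote the root mean square of the absolute values of the complex conjugates of $\alpha$. If $\beta_i\ne0$, then $\|\beta_i\|\ge11$. On the other hand, a root of unity $\omega$ of order $n>2$ has
$$\|1-\omega\|^2=2-2\mu(n)/\varphi(n)\le3.$$
Hence $\|\beta_i\|\le4+4\sqrt3<11$, unless both $\psi_{i+2}=-\psi_i$ and $\psi_{i+3}=-\psi_{i+1}$. In that exceptional case $\psi_{i+4}$ is the only one of the five numbers whose negative is not among them. So the exception occurs for at most one $i$.

After shifting indices we may thus assume $\beta_0=\beta_1=\beta_2=0$. Consider the complex Möbius transformation that sends $\psi_0,\psi_1,\psi_2$ to $1,-2,4$. The three equations show in turn that it sends $\psi_3$ to $-8$, $\psi_4$ to $16$, and $\psi_0$ to $-32$. This is a contradiction. ∎

So $P$ and $Q$ have the same reduction. We attach a parameter $z\in\mathcal O$ to each of them.

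* *Smooth reduction.* Scale to $y=1$ and take $z=x$. Then $w\equiv z^3\pmod\pi$. Put $b_i=a_i^{-1}$.
* *Singular reduction.* Scale to $w=1$ and choose $z$ with $z^2=x$. Since $(y-z^3)(y+z^3)\equiv0\pmod \pi$, we can choose the sign of $z$ so that $y\equiv z^3\pmod{\pi^{1/2}}$. Here $|z|<1$. Put $b_i=a_i$.

Write $u+h$ and $u-h$ for the parameters of $P$ and $Q$. Then $|h|<1$, the $1-b_iu$ are units, and (2) gives
$$\xi_i\equiv\frac{\chi_i^2\chi_{i+1}}{\chi_0^2\chi_1},\qquad\text{where}\quad\chi_i=\frac{1-h\gamma_i}{1+h\gamma_i},\quad\gamma_i=\frac{b_i}{1-b_iu}.\tag{3}$$
This congruence holds modulo $\pi$ in the smooth case and modulo $\pi^{1/2}$ in the singular case.

**Lemma 3.2.** *We have $\xi_i^{11}=1$ for all $i$.*

**Proof.** Otherwise the $\xi_i$ generate a cyclic group $\langle\zeta\rangle$ of order at least $121$. Then $v(\zeta-1)\le1/110$, so (3) holds modulo $(\zeta-1)^{11}$. Some $\xi_i-1$ has absolute value $|\zeta-1|$, so (3) forces $|\zeta-1|\le|h|$. Consequently (3) holds modulo $h^{11}$, and $h^{11}$ divides $11$.

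The logarithm series truncated after degree $10$ is a homomorphism $\operatorname{Log}:1+h\mathcal O\to h\mathcal O/h^{11}\mathcal O$. For $1\le k\le4$ put $g_k(u)=u^{k-1}/(1-u^5)$. We have $\sum_ib_i^{-k}\gamma_i=5g_k(u)$, and the $r$-th derivative of $\gamma_i$ with respect to $u$ is $r!\,\gamma_i^{r+1}$. It follows that
$$\sum_ib_i^{-k}\operatorname{Log}\chi_i\equiv-10hM_k,\qquad\text{where}\quad M_k=\sum_{r=0}^4g_k^{(2r)}(u)\frac{h^{2r}}{(2r+1)!}.$$

Apply $\operatorname{Log}$ to (3), multiply by $b_i^{-k}$ and sum over $i$. The right side becomes $-10(2+b_1^k)hM_k$. The left side is an integer multiple of $\operatorname{Log}\zeta$, because the $b_i$ are congruent to integers modulo $11$. With $\theta=(\operatorname{Log}\zeta)/h$ we obtain
$$M_k\equiv m_k\theta\pmod{h^{10}},\qquad m_k\in\mathbf Z,\tag{4}$$
whenever $2+b_1^k$ is a unit. This covers $k=1,2,3$ in the smooth case and $k=2,3,4$ in the singular case.

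In the smooth case $M_1$ is a unit, and hence so is $\theta$. By (4), the number $M_1M_3-M_2^2$ is either a unit or divisible by $h^{10}$. But $g_2=ug_1$ and $g_3=u^2g_1$ give
$$M_1M_3-M_2^2\equiv\tfrac13\,g_1(u)^2h^2\pmod{h^4},$$
a contradiction.

In the singular case put $r=\max(|u|,|h|)<1$. Then
$$M_2=u+A_6+O(r^{11}),\qquad M_3=u^2+\tfrac13h^2+O(r^7),\qquad M_4=u^3+uh^2+A_8+O(r^{13}).$$
Here $O(r^n)$ denotes a term of absolute value at most $r^n$, and $A_n$ is an $11$-integral form of degree $n$ in $u,h$ in which $h^n$ has coefficient $1/(n+1)$. By (4), those of $|M_2|,|M_3|,|M_4|$ that exceed $|h|^{10}$ must all be equal.

If $|u|\ge|h|$, then $|M_2|=|u|$. At least one of $u^2+\frac13h^2$ and $u^2+h^2$ has absolute value $|u|^2$. So $|M_3|=|u|^2$ or $|M_4|=|u|^3$, which is impossible.

If $|u|<|h|$, then $|M_3|=|h|^2>|M_4|$, so $|M_4|\le|h|^{10}$. This forces $u/h^6$ to reduce to $-1/9$. Then $M_2/h^6$ reduces to $1/7-1/9\ne0$. So $|M_2|=|h|^6$, which is again impossible. ∎

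From now on write $\xi_i=\zeta_{11}^{n_i}$ and $T=\zeta_{11}-1$. Note that $|T|^2=|\pi|$.

**Lemma 3.3.** *We have $n_0+5n_1+3n_2+4n_3+9n_4\equiv0\pmod{11}$.*

**Proof.** The claim is that $\sum n_i/a_i$ reduces to zero. We have $\lambda_i(P)=\kappa\xi_i\lambda_i(Q)$ for a unit $\kappa$. The coordinate vector $R=(P-\kappa Q)/(\kappa T)$ satisfies
$$\lambda_i(R)\equiv n_i\lambda_i(Q)\pmod T .$$
In particular $R$ has integral entries.

In the singular case $\lambda_i(Q)$ reduces to $1$. By (2), the reduction of $(n_i)$ is then a linear combination of $(1)$, $(a_i^2)$ and $(a_i^3)$, which proves the claim.

In the smooth case the integrality of $R$ shows that $T$ divides $\kappa-1$ and $h$. So (3) gives
$$n_iT\equiv C-2h(2\gamma_i+\gamma_{i+1})\pmod{T^2},$$
with $C$ independent of $i$. Divide by $a_i$ and sum. The right side becomes $-2h(2+a)\sum\gamma_i/a_i$, which is divisible by $11$. ∎

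## 4. The proof of Theorem 1.1.

We first check that $P_1$ and $P_2$ are integral. Halberstadt's formula, as printed in [12, section 4], has the shape
$$j=\frac{f_1^3f_2^3\,g}{(XY-11)^{11}},\qquad f_1=X^2+11X+22,$$
with explicit polynomials $f_2$ and $g$. At $P_1$ we have $Y=0$ and $X^2+11X+33=0$. Substitution gives $f_1=-11$, $f_2=11^2(X+6)$ and $g=11^5(31X+209)$, and this yields the stated value of $j(P_1)$. At $P_2$ we have $Y=-11(X+5)/6$ and $9X^2+44X+55=0$. This quadratic divides $g(X,-11(X+5)/6)$, so $j(P_2)=0$.

By Lemma 2.2, the following proposition completes the proof.

**Proposition 4.1.** *The only associated pairs on $X_{ns}^+(11)$ are $\{P_1,\bar P_1\}$ and $\{P_2,\bar P_2\}$.*

**Proof.** These two pairs are associated by Lemma 2.2. The prime $23$ splits completely in $K=\mathbf Q(\zeta_{11})=F(\delta)$. Choose a prime $\mathfrak q$ above it for which $\delta\equiv9$ and $c_0\equiv(22,12)$. The cusps $c_0,\dots,c_4$ reduce to
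$$(22,12),\quad(16,5),\quad(11,1),\quad(6,21),\quad(3,19),$$
and the tangents $\ell_0,\dots,\ell_4$ reduce to
$$Y-5X+6,\quad Y-10X-6,\quad Y+4X+1,\quad Y+7X+6,\quad Y+4X-8.$$
The points $P_1,\bar P_1,P_2,\bar P_2$ reduce to $(22,0)$, $(13,0)$, $(17,21)$, $(19,2)$. The vectors of $(P_1,\bar P_1)$ and $(P_2,\bar P_2)$ both reduce to $(1,6,2,4,18)$. By Lemma 3.2 these two vectors are equal. Call the common vector $\eta$.

Now let $(P,Q)$ be any associated pair, with vector $\xi$. We first show that $P$ and $Q$ are defined over $K$.

The linear relations $\sum r_i\ell_i=0$ form a space of dimension two. Any three $\ell_i$ are independent, so a non-zero relation has at most one zero entry. A basis $r,r'$ therefore defines five distinct points $(r_i:r_i')$ of $\mathbf P^1$, whose cross-ratios do not depend on the basis. The point $Q$ satisfies
$$\sum_i r_i\xi_i\ell_i(Q)=0\qquad\text{for every relation }r.\tag{5}$$
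If this linear system has rank two, then $Q$ is its only solution in $\mathbf P^2$ and is defined over $K$.

Call $\xi$ *special* if the rank is smaller. In that case there is a relation $r\ne0$ such that $r'=(\xi_ir_i)$ is also a relation. It is not a multiple of $r$, since otherwise four of the $\xi_i$ would be equal and then $P=Q$. So $r,r'$ is a basis. It follows that no $r_i$ vanishes, that the $\xi_i=r_i'/r_i$ are distinct, and that all special vectors have the same cross-ratios. Since some non-zero relations do have a zero entry, the rank of (5) is exactly one.

Write $n_{ij}=n_i-n_j$. For a special vector and four distinct indices, expansion in $\mathbf Z[\zeta_{11}]/(T^3)=\mathbf F_{11}[T]/(T^3)$ gives
$$\frac{(\xi_i-\xi_j)(\xi_k-\xi_l)}{(\xi_i-\xi_k)(\xi_j-\xi_l)}=\frac{n_{ij}n_{kl}}{n_{ik}n_{jl}}\Big(1-\frac{n_{il}n_{jk}}{12}\,T^2\Big).$$
If a second special vector has exponents $n_i'$, the ratios $\epsilon_{ij}=n'_{ij}/n_{ij}\in\mathbf F_{11}^*$ therefore satisfy $\epsilon_{il}\epsilon_{jk}=1$ for disjoint pairs of indices. Two pairs that share an index are both disjoint from a third pair. So all $\epsilon_{ij}$ are equal, with common value $\pm1$. Hence there is at most one special vector, up to inversion.

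The vector $\eta$ is special, because its system (5) has the two solutions $\bar P_1$ and $\bar P_2$. The line through these points meets $E$ again in $(-2,-5)$. So if $\xi$ is special, we may interchange $P$ and $Q$ if necessary and obtain
$$\xi=\eta,\qquad Q\in\{\bar P_1,\ \bar P_2,\ (-2,-5)\}.\tag{6}$$
In every case $Q$ is defined over $K$. So is $P$, which is determined linearly by $Q$ and $\xi$.

Now reduce modulo $\mathfrak q$. The group $E(\mathbf F_{23})$ has $33$ elements. The reductions of $P$ and $Q$ are not cusps, because the $\ell_i/\ell_0$ take unit values at $P$ and $Q$. They are distinct, because some $\xi_i$ is a non-trivial eleventh root of unity.

At each of the $28$ non-cuspidal points write $\ell_i/\ell_0=s_i2^{e_i}$, with $s_i=\pm1$ and $e_i\in\mathbf Z/11\mathbf Z$, and put
$$\rho=e_0+5e_1+3e_2+4e_3+9e_4.$$
By Lemmas 3.2 and 3.3, the reductions of $P$ and $Q$ have the same signs $s_i$ and the same value of $\rho$. The table lists all $28$ points, with $\rho$ given wherever a sign pattern occurs more than once.

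| $s_0,\dots,s_4$ | point: $\rho$ |
|---|---|
| $+++++$ | $O$: 0; (0,12): 4; (13,12): 9 |
| $+-++-$ | (0,0): 7; (6,14): 6; (14,10): 2; (21,18): 3 |
| $+----$ | (1,15): 10; (2,10): 4 |
| $+--+-$ | (1,20): 1; (17,14): 5 |
| $++++-$ | (2,2): 7; (20,9): 3 |
| $+--++$ | (3,16): 10; (11,11): 8 |
| $+-+--$ | (5,13): 1; (12,21): 0; (21,17): 8; **(17,21): 6; (19,2): 6** |
| $+-+++$ | **(22,0): 2; (13,0): 2** |
| $++---$ | (5,22) |
| $++-++$ | (12,14) |
| $++-+-$ | (14,2) |
| $+++--$ | (16,7) |
| $+-+-+$ | (19,10) |
| $++--+$ | (20,3) |

The only coincidences are the reductions of $\{P_1,\bar P_1\}$ and $\{P_2,\bar P_2\}$. Hence $\xi=\eta^{\pm1}$, and we may assume (6). The point $(-2,-5)$ reduces to $(21,18)$ and is excluded by the table. So $Q$ is $\bar P_1$ or $\bar P_2$, and $P$ is accordingly $P_1$ or $P_2$. ∎

## 5. Other levels.

We prove Theorem 1.3. The case $p=11$ is contained in Theorem 1.1, so let $p\ge13$.

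**Lemma 5.1.** *Let $\Lambda'\subset\Lambda$ have corank at most one, and let $c$ be a cusp. Then some $u\in\Lambda'$ is finite, non-zero and unramified at $c$.*

**Proof.** Choose $\gamma\in\mathrm{SL}_2(\mathbf Z)$ with $c=\gamma\infty$. Define a homomorphism $\partial$ by
$$u\circ\gamma=Ct^n(1+\partial(u)t+\cdots).$$
By (1), we have $\partial(U_a)=-24p\sum\zeta_p^y$, summed over the $y\in\mathbf F_p$ with $\Phi((1,y)\gamma^{-1})=\pm a$. These index sets partition $\mathbf F_p$. If $\nu$ of them are non-empty, the sums span a $\mathbf Q$-vector space of dimension $\nu-1$. Modulo constants, $\Lambda$ has corank at most one in the group generated by the $U_a$. So $\partial(\Lambda)$ has rank at least $\nu-2$.

Up to scaling and an affine change of variable, the polynomial $\Phi((1,y)\gamma^{-1})$ is $y^2-\varepsilon$. It takes $(p+1)/2$ values, so $\nu\ge5$ for $p\ge17$. For $p=13$ the values of $y^2-2$ up to sign are $1,2,3,5,6$, so $\nu=5$. Thus $\partial(\Lambda)$ has rank at least three.

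The elements of $\Lambda'$ of order zero at $c$ form a subgroup of corank at most two in $\Lambda$. One of them therefore has $\partial(u)\ne0$. ∎

**Lemma 5.2.** *Let $\Lambda'\subset\Lambda$ have corank at most one. Let $f,f'$ be morphisms from a smooth connected projective complex curve to $X_{ns}^+(p)$, not both constant. If $u\circ f=u\circ f'$ for all $u\in\Lambda'$, then $f=f'$.*

**Proof.** As $\Lambda'$ contains non-constant functions, neither morphism is constant. For each cusp $c$ choose a point $w_c$ with $f(w_c)=c$, and put $c^*=f'(w_c)$. If $c^*=c$ for some $c$, the function of Lemma 5.1 is injective near $c$. Then $f=f'$ near $w_c$, and hence everywhere.

Suppose that $c^*\ne c$ for all $c$. Let $k_c,k_c'$ be the ramification indices of $f,f'$ at $w_c$. Define a linear form on $V$ by
$$\mu_c(D)=k_cD(c)-k_c'D(c^*),$$
where $D(c)$ is the multiplicity of $c$ in $D$. All these forms vanish on the divisors of $\Lambda'$, so they are proportional. Each block has at least three elements, so $\mu_c$ is non-zero on the divisors supported on the block of $c$. In particular all $\mu_c$ have the same kernel.

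If there is one block, it has at least five elements. Fix $c$, and choose cusps $b\notin\{c,c^*\}$ and $b'\notin\{c,c^*,b,b^*\}$. If there are two blocks, proportionality shows that each $\mu_c$ is non-zero on both, so $c^*$ always lies in the block not containing $c$. In this case choose three distinct cusps $c,b,b'$ in one block.

Either way, the divisor $(b)-(b')$ lies in the kernel of $\mu_c$ but not in that of $\mu_b$. This is a contradiction. ∎

**Proof of Theorem 1.3.** Let $\mathcal Y$ be the complement of the cusps in $X_{ns}^+(p)$, and consider
$$\phi:\mathcal Y\times\mathcal Y\longrightarrow\operatorname{Hom}(\Lambda,\mathbf C^*),\qquad\phi(P,Q)(u)=u(P)/u(Q).$$
The Zariski closure $\Sigma$ of the image is irreducible of dimension at most two. The torus has dimension $d-e\ge4$, and no non-trivial character is constant on $\Sigma$. So $\Sigma$ is not a coset of a subtorus.

By Laurent's theorem [11], the torsion points on a subvariety of a torus lie in finitely many torsion translates of subtori contained in that subvariety. In the case of $\Sigma$, each such translate $C$ has dimension at most one. The characters that are identically $1$ on $C$ thus form a subgroup $\Lambda'$ of corank at most one.

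The closed set $\phi^{-1}(C)$ is a proper subset of $\mathcal Y\times\mathcal Y$. By Lemma 5.2 it contains no curve other than the diagonal, so it has only finitely many points off the diagonal. Hence there are only finitely many associated pairs, and Lemma 2.2 gives the finiteness assertion.

Finally let $p=7$. The curve has genus zero and three cusps, defined over the real cubic subfield of $\mathbf Q(\zeta_7)$. Let $s$ be a coordinate over this field that sends the cusps to $0,1,\infty$. We claim that $P$ is integral whenever $s(P)$ and $1-s(P)$ are units.

If $j(P)$ is not integral at some prime, Tate's uniformization places $P$ in the disc $|t|<1$ around a cusp. The unit condition is symmetric in the three cusps, so we may assume that this cusp is $s=0$. On the disc, $1-s$ is a convergent power series with constant term $1$ and no zeroes. Its coefficients are therefore integral, and $|s(P)|<1$. This contradiction proves the claim.

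Taking $s(P)=\zeta_n$, where $n>1$ is not a prime power, gives infinitely many non-real integral points over cyclotomic fields. ∎
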